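\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sptr}{\Sp_b^{\mathrm{tr}}}
\newcommand{\SpT}{\Sp_b^{\mathrm{Tate}}}
\newcommand{\ThT}{\Theta^{\mathrm{Tate}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ret}{\mathrm{r\acute{e}t}}
\newcommand{\Et}{\mathrm{\acute{E}t}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
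\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{Rigidity for Scheiderer motives over an arbitrary base}
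\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elmanto and Shah identified $p$-complete motivic spectra in Scheiderer's $b$-topology with genuine $C_2$-equivariant sheaves on the small \'etale site, over locally $p$-\'etale finite schemes on which $2p$ is invertible. They describe these sheaves in two ways: as $b$-sheaves with transfers, and by gluing along a Tate construction. We prove that, with the first description, rigidity holds over every scheme on which $p$ is invertible, and over no other. This follows from an integral statement that is valid for all schemes. We then show that the two descriptions differ in general. Over a noetherian $\ZZ[\frac12]$-scheme of finite dimension, $2$-adic rigidity holds for the second description if and only if the Pythagoras numbers and the stability indices of the residue fields are bounded.
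\end{abstract}

\paragraph{Mathematics Subject Classification 2020.} 14F42, 14P10, 55P91, 11E81.

\tableofcontents

\section{Introduction}

\subsection{Motivation from algebraic geometry: rigidity theorems}

Motives over a scheme $X$ are built from all smooth $X$-schemes. A {\bf rigidity theorem} asserts that, for a suitable topology and suitable coefficients, the \'etale $X$-schemes suffice. For \'etale motives with torsion coefficients this is due to Suslin--Voevodsky \cite{SV}, Ayoub \cite{Ayo} and Cisinski--D\'eglise \cite{CD}. Bachmann proved versions for motivic spectra in the real \'etale and \'etale topologies \cite{Bac18,Bac21a}; unstable versions appear in \cite{ABEH,Mat}. He later removed the finiteness hypotheses from both stable theorems. To state the outcome, write
\[
\gamma_\tau^*:\Sp(\widehat X_\tau)\rightleftarrows \SH_\tau(X):\gamma_{\tau*}
\]
for the adjunction between $\tau$-hypersheaves of spectra on the small \'etale site and $\tau$-hyperlocal motivic spectra, and let $\rho:\one\to\Gm$ be the map given by the unit $-1$.

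\begin{theorem}[{\cite[Theorems 3.1, 4.2 and A.1]{Bac21b}}]\label{thm:bachmann}
Let $X$ be a scheme and $p$ a prime.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $p$ is invertible on $X$, then $\gamma_\et^*$ is an equivalence after $p$-completion.
\item The $\rho$-periodic motivic spectra are those that satisfy real \'etale \v{C}ech descent. Restriction to the small site identifies them with the real \'etale sheaves of spectra on $X$, not necessarily hypercomplete.
\item \textup{(Bachmann--Hoyois)} We have $\one/p\simeq 0$ in $\SH_\et(\FF_p)$.
\end{enumerate}
\end{theorem}

A family of \'etale maps is a cover in Scheiderer's {\bf $b$-topology} \cite{Sch} if it is both an \'etale cover and a real \'etale cover. The $\infty$-category $\SH_b(X)$ of {\bf Scheiderer motives} is glued from $\SH_\et(X)$ and $\SH_\ret(X)$. Theorem~\ref{thm:bachmann} describes the two pieces, but it does not describe the gluing.

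\subsection{Motivation from algebraic topology: two models for genuine $C_2$-spectra}

A genuine $C_2$-spectrum can be presented as a spectral Mackey functor. It can also be presented as a Borel $C_2$-spectrum $E$ together with a spectrum mapping to the Tate construction $E^{tC_2}$. Elmanto and Shah \cite{ES} globalized both presentations over a scheme $X$ with $\frac12\in\cO_X$, using the $C_2$-Galois cover $X[i]\to X$.
\begin{enumerate}
\item The {\bf transfer model} $\Sptr(X)$ consists of $C_2$-Mackey functors in $b$-hypersheaves of spectra \cite[\S6.1]{ES}. These are $b$-hypersheaves with a coherent transfer along $X[i]\to X$.
\item For an \'etale hypersheaf $G$, let $\nu^*G$ be the real \'etale hypersheafification of $U\mapsto G(U[i])$, with its $C_2$-action. The {\bf Tate model} $\SpT(X)$ is glued from $\Sp(\widehat X_\et)$ and $\Sp(\widehat X_\ret)$ along the functor $\ThT G=(\nu^*G)^{tC_2}$ \cite[Theorem 2.47 and Construction 5.7]{ES}.
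\end{enumerate}
In \cite{ES} these are treated as two presentations of a single $\infty$-category $\Sp_b^{C_2}(X)$, and the main result is the following.

\begin{theorem}[{\cite[Theorems 5.8 and 6.1]{ES}}]\label{thm:ES}
If $X$ is locally $p$-\'etale finite and $2p$ is invertible on $X$, then $\Sp_b^{C_2}(X)^\wedge_p\simeq\SH_b(X)^\wedge_p$.
\end{theorem}

\subsection{Which hypotheses are needed?}

Since Theorem~\ref{thm:bachmann} requires no finiteness, it is natural to ask:

\begin{question}\label{q:main}
For which pairs $(X,p)$ does the conclusion of Theorem~\ref{thm:ES} hold?
\end{question}

One might hope to settle this by inserting Theorem~\ref{thm:bachmann} into the proof in \cite{ES}. There are two obstacles. First, that proof reduces to real closed fields by asserting that the gluing functors commute with arbitrary base change. For unbounded sheaves this assertion fails, already over $\mathbb A^1_\RR$ (Warning~\ref{warn:bc}). Second, the identification of the two models extends a lemma of Scheiderer from sheaves of sets to all hypersheaves. This extension fails over some fields (Example~\ref{ex:bad}), and Question~\ref{q:main} has different answers for the two models. Our argument uses neither step. It shows in particular that Theorem~\ref{thm:ES} is true for both models.

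\subsection{Main results}

The transfer model makes sense for every scheme $X$, if we ask for the transfer only over $X[\frac12]$ (Definition~\ref{def:general}). Our first result involves no completion and no hypothesis on $X$.

\begin{theorem}[Theorem~\ref{thm:square}]
For every scheme $X$ there is a natural cartesian square of presentably symmetric monoidal $\infty$-categories
\[
\begin{tikzcd}
\Sptr(X)\ar{r}{C_X}\ar{d} & \SH_b(X)\ar{d}{L_\et}\\
\Sp(\widehat X_\et)\ar{r}{\gamma_\et^*} & \SH_\et(X).
\end{tikzcd}
\]
\end{theorem}

This answers Question~\ref{q:main} completely for the transfer model.

\begin{theorem}[Corollary~\ref{cor:rigidity}]
For every scheme $X$ and every prime $p$, there is a natural symmetric monoidal equivalence
\[
\SH_b(X)^\wedge_p\simeq\Sptr(X[\tfrac1p])^\wedge_p.
\]
The functor $C_X$ is an equivalence after $p$-completion if and only if $p$ is invertible on $X$.
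\end{theorem}

The main ingredient is a formula for the motivic gluing functor, in which the Tate construction is applied to sections \emph{before} real \'etale sheafification.

\begin{theorem}[Theorem~\ref{thm:tate}]
Suppose that $\frac12\in\cO_X$ and that $E\in\SH(X)$ is \'etale hyperlocal. For every smooth $X$-scheme $Y$ there is a natural equivalence $E[\rho^{-1}](Y)\simeq E(Y[i])^{tC_2}$.
\end{theorem}

The $p$-complete case over a real closed field is \cite[Theorem 4.17]{ES}, whose proof follows Behrens--Shah \cite{BS} and uses a realization functor. We deduce the general formula from a single nilpotence statement over $\ZZ[\frac12]$, which pulls back to every base.

We next turn to the Tate model. There is a canonical functor $T_X:\Sptr(X)\to\SpT(X)$. It is always an equivalence after completion at an odd prime, and it is an equivalence if $X$ is locally $2$-\'etale finite (Proposition~\ref{prop:finite}). At the prime $2$ it is governed by two classical invariants of a field $k$:
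\begin{itemize}
\item The {\bf Pythagoras number} $\py(k)$ is the least $n\leq\infty$ such that every sum of squares in $k$ is a sum of $n$ squares.
\item The {\bf stability index} $\st(k)$ is the least $n$ with $1\leq n\leq\infty$ such that every set of orderings of $k$ of the form $\{u_1>0,\dots,u_m>0\}$, with $u_j\in k^\times$, can be defined by $n$ such inequalities.
\end{itemize}

\begin{theorem}[Theorem~\ref{thm:criterion}]
Let $X$ be a noetherian scheme of finite dimension with $\frac12\in\cO_X$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_X$ is an equivalence.
\item There is an equivalence of recollements $\SpT(X)^\wedge_2\simeq\SH_b(X)^\wedge_2$ that induces $\gamma_\et^*$ and $\gamma_\ret^*$ on the two parts.
\item The numbers $\py(k(x))$ and $\st(k(x))$ are bounded as $x$ ranges over $X$.
\end{enumerate}
\end{theorem}

Thus rigidity for the Tate model fails over $\RR(t_1,t_2,\dots)$, although it holds over some real fields of infinite virtual cohomological dimension (\S\ref{sec:examples}). The implication from (c) to (a) does not use the noetherian hypothesis. For schemes that are not noetherian of finite dimension, we do not characterize (a) in terms of residue fields.

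\subsection{Conventions and notation}\label{sec:conv}

\subsubsection*{Algebraic geometry}
\begin{enumerate}[series=conv]
\item As in \cite{ES}, schemes are quasicompact and quasiseparated. The sites $\Et_X$ and $\Sm_X$ consist of finitely presented $X$-schemes. The real spectrum of a scheme $X$ or a ring $A$ is written $X_r$ or $A_r$.
\item $X$ is {\bf $p$-\'etale finite} if for each finite type $X$-scheme $Y$ the numbers $\cd_p(U_\et)$, $U\in\Et_Y$, are bounded. It is {\bf locally $p$-\'etale finite} if it has an \'etale cover by such schemes.
\item $\widetilde X_\tau$ is the $\infty$-topos of $\tau$-sheaves on $\Et_X$, and $\widehat X_\tau$ is its hypercompletion. Equivalences in $\widehat X_b$ are detected on stalks at strict henselizations and strict real henselizations.
\item\label{conv:real} $\widetilde X_\ret$ is the $\infty$-topos of the spectral space $X_r$ \cite[Theorem 1.3]{Sch}, \cite[Theorem B.10]{ES}. On a spectral space, descent is a Mayer--Vietoris condition on quasicompact opens. Hence global sections of sheaves of spectra commute with colimits, and take cofiltered limits of spectral spaces to colimits. If $\dim X\leq d$, then the real \'etale and Nisnevich $\infty$-topoi of $X$ are hypercomplete and have cohomological dimension at most $d$ \cite[\S3]{CM}, \cite[Theorem B.13]{ES}.
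\end{enumerate}

\subsubsection*{Higher category theory}
\begin{enumerate}[resume=conv]
\item\label{conv:recoll} A stable recollement $(\cU,\cZ)$ of $\cC$ comes with functors $j_!\dashv j^*\dashv j_*$ for the open part $\cU$ and $i^*\dashv i_*\dashv i^!$ for the closed part $\cZ$. It exhibits $\cC$ as the right-lax limit of the {\bf gluing functor} $i^*j_*$ \cite[\S A.8]{HA}. A morphism of recollements is {\bf strict} if it commutes with $j_*$. If a strict morphism $\cC\to\cC'$ is an equivalence on closed parts, then the description as a right-lax limit gives $\cC\simeq\cU\times_{\cU'}\cC'$.
\item For a map $u:\one\to L$, we write $E[u^{-1}]=\colim_n L^{\otimes n}\otimes E$.
\end{enumerate}

\subsubsection*{Motivic homotopy theory}
\begin{enumerate}[resume=conv]
\item We write $E(Y)=\map(\Sigma^\infty_+Y,E)$; this preserves colimits in $E\in\SH(X)$. We call $E$ {\bf $\tau$-local} if each $\Gm^{\otimes n}\otimes E$ restricts to a $\tau$-hypersheaf on $\Et_Y$ for each $Y\in\Sm_X$. These objects form $\SH_\tau(X)$, with localization functor $L_\tau$. They are stable under tensoring with dualizable objects of $\SH(X)$. The functor $\gamma_{\tau*}$ is restriction to $\Et_X$.
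\end{enumerate}

\section{Two genuine stabilizations of the $b$-topos}\label{sec:models}

In this section we compute the gluing functor of the transfer model and compare it with $\ThT$. Put
\[
\cA=\Sp(\widehat X_b),\qquad \cU=\Sp(\widehat X_\et),\qquad \cZ=\Sp(\widehat X_\ret).
\]
For any $X$, the \'etale topos is open in the $b$-topos, and its closed complement is the real \'etale topos \cite[\S2]{Sch}. This yields monoidal recollements $(\cU,\cZ)$ of $\cA$ and $(\SH_\et(X),\SH_\ret(X))$ of $\SH_b(X)$ \cite[Appendix A]{ES}. In both, $j_*$ and $i_*$ are the inclusions. Hence the gluing functor $\Theta:\cU\to\cZ$ of $\cA$ is real \'etale hypersheafification.

Unless we say otherwise, we assume in \S\ref{sec:models} and \S\ref{sec:tate} that $\frac12\in\cO_X$. Let $\pi:X[i]\to X$ be the projection. On \'etale sheaves and on motivic spectra, $\pi_*$ agrees with the left adjoint $\pi_\sharp$ of $\pi^*$. Objects in its image are called {\bf induced}. They generate $\cU$ under colimits \cite[Lemma 2.55]{ES}.

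\subsection{The sign sphere}

In each of our $\infty$-categories, define $S^\sigma$ and the {\bf Euler class} $a$ by the cofiber sequence
\[
\Sigma^\infty_+X[i]\longrightarrow\one\xrightarrow{\ a\ }S^\sigma .
\]
We write $S^{n\sigma}$ for the tensor powers of $S^\sigma$.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In $\cU$ and in $\SH_\et(X)$, the object $S^\sigma$ is invertible and $\one[a^{-1}]\simeq0$. The map $a\otimes G$ is null if $G$ is induced, or if $2$ acts invertibly on $G$.
\item In $\cZ$ and in $\SH(X)[\rho^{-1}]$, the map $a$ is an equivalence.
\item In $\cA$ and in $\SH_b(X)$ we have $i_*i^*\one\simeq\one[a^{-1}]$. The object $S^\sigma$ is dualizable in $\SH(X)$ and invertible in $\SH_b(X)$.
\item For $G\in\cU$ and $U\in\Et_X$ we have $\colim_n(S^{n\sigma}\otimes G)(U)\simeq G(U[i])^{tC_2}$. The same holds for $G\in\SH_\et(X)$ and $U\in\Sm_X$.
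\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $X[i]$ we have $S^\sigma\simeq\Sigma\one$ and $a\simeq0$. This gives the first sentence by \'etale descent, and the case of induced objects by the projection formula. The composite $G\to\pi_*\pi^*G\simeq\pi_\sharp\pi^*G\to G$ is locally multiplication by $2$. If it is invertible, then its second map has a section, so $a\otimes G$ is null.

(2) The real spectrum of $X[i]$ is empty. For $\SH(X)[\rho^{-1}]$, use Theorem~\ref{thm:bachmann}(2).

(3) Finite \'etale $X$-schemes are dualizable in $\SH(X)$. The remaining claims follow from (1) and (2), because $j^*$ and $i^*$ are symmetric monoidal and jointly conservative.

(4) By Galois descent, $(S^{n\sigma}\otimes G)(U)\simeq(S^{n\sigma}\otimes G(U[i]))^{hC_2}$, where $S^{n\sigma}$ on the right is the representation sphere. For any object $T$ with $C_2$-action in a presentable stable $\infty$-category, one has the standard formula
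\begin{equation}\label{eq:tateformula}
\colim_n(S^{n\sigma}\otimes T)^{hC_2}\simeq T^{tC_2}.
\end{equation}
Indeed, the fiber of $T^{hC_2}\to(S^{n\sigma}\otimes T)^{hC_2}$ is $(S(n\sigma)_+\otimes T)_{hC_2}$, and these fibers have colimit $T_{hC_2}$.
\end{proof}

\subsection{The transfer model}

Let $\cM=\cA[(S^\sigma)^{-1}]$ be the initial presentably symmetric monoidal $\infty$-category under $\cA$ in which $S^\sigma$ is invertible. Let $\omega:\cM\to\cA$ be the right adjoint of the structure functor. We write $e=\one[a^{-1}]\in\cA$.

\begin{proposition}\label{prop:M}
The $\infty$-category $\cM$ has a monoidal recollement $(\cU,\cZ)$. The functor $\omega$ preserves colimits and commutes with $j_*$, $j^*$, $i_*$ and $i^!$. The gluing functor of $\cM$ is
\[
\Phi G=\colim_n\Theta(S^{n\sigma}\otimes G),
\]
which is the real \'etale hypersheafification of $U\mapsto G(U[i])^{tC_2}$.
\end{proposition}

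\begin{proof}
The image of the idempotent algebra $e$ in $\cM$ defines a monoidal recollement. Its parts are $\cU[(S^\sigma)^{-1}]=\cU$ and $\cZ[(S^\sigma)^{-1}]=\cZ$, by Lemma~\ref{lem:euler}. Passing to right adjoints shows that $\omega$ commutes with $j_*$ and $i_*$. The fiber sequence $i_*i^!\to\id\to j_*j^*$ then shows that it commutes with $j^*$ and $i^!$.

The cyclic permutation of $S^{3\sigma}$ is homotopic to the identity. Indeed, this holds for pointed $C_2$-spaces, which map symmetric monoidally to $\cA$ by sending the free orbit to $X[i]$. By \cite[Corollary 2.22]{Rob}, $\cM$ is therefore the limit of the tower of copies of $\cA$ along $\Omega^\sigma=\fib(\id\to\pi_*\pi^*)$, and $\omega$ is the projection to the first copy. The stalk of $\pi_*\pi^*F$ at a strictly henselian point is a sum of two stalks of $F$, and at a strictly real henselian point it is one stalk of $F$. So $\Omega^\sigma$ preserves colimits, and hence so does $\omega$.

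Since $S^\sigma$ is invertible in $\cM$, tensoring with it commutes with $j_*:\cU\to\cM$. Thus
\[
\omega(i_*i^*j_*G)\simeq\omega(e\otimes j_*G)\simeq\colim_n j_*(S^{n\sigma}\otimes G)
\]
in $\cA$. Apply $i^*$ and use Lemma~\ref{lem:euler}(4).
\end{proof}

Inverting representation spheres is known to amount to adding transfers \cite{GM,Nar}. We verify this in our setting by adapting the argument of \cite[\S2.3]{ES}. Evaluating our constructions on $X$ and $X[i]$ gives $C_2$-$\infty$-categories $\underline\cA$, $\underline\cM$, $\underline\cU$ and $\underline\cZ$. On the free orbit, the first three take the value $\cV=\Sp(\widehat{X[i]}_\et)$ and the last vanishes. By definition,
\[
\Sptr(X)=\Mack(\underline\cA)=\Fun^\times_{C_2}\big(\underline{\mathrm A}^{\mathrm{eff}}(\mathrm{Fin}_{C_2}),\underline\cA\big).
\]
We use the following results of Nardin \cite{Nar}, recalled in \cite[Construction 2.30]{ES}. The construction $\Mack$ is functorial, by postcomposition, in $C_2$-functors that preserve finite $C_2$-products and in transformations between them. Its output is $C_2$-semiadditive, so induction agrees with coinduction there. Finally, the forgetful functor $\Mack(\underline\cC)\to\cC$ is an equivalence when $\underline\cC$ is $C_2$-semiadditive.

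\begin{proposition}\label{prop:mackey}
The functor $\omega$ lifts to an equivalence $\cM\simeq\Sptr(X)$.
\end{proposition}

\begin{proof}
Put $\cN=\Sptr(X)$. Both $\underline\cU$ and $\underline\cZ$ are $C_2$-semiadditive. In $\underline\cM$, induction and coinduction are $j_!\pi_\sharp$ and $j_*\pi_*$. They agree, because $\Phi$ kills induced objects by Lemma~\ref{lem:euler}(1). So $\underline\cM$ is also $C_2$-semiadditive, and $\omega$ lifts to $W:\cM\simeq\Mack(\underline\cM)\to\cN$.

The functors $j^*,j_*,i_*,i^!$ for $\cA$ are exact and commute with restriction and coinduction. They therefore induce functors between $\cN$, $\cU$ and $\cZ$, with the same adjunctions and the same fiber sequence $i_*i^!\to\id\to j_*j^*$, and $W$ commutes with all four. The forgetful functor $\cN\to\cA$ is conservative. It preserves limits and colimits, since restriction and coinduction in $\underline\cA$ do. Hence $W$ preserves colimits. Moreover $j^*:\cN\to\cU$ and $i_*:\cZ\to\cN$ preserve limits and colimits, so they have left adjoints $j_!$ and $i^*$. Thus $(\cU,\cZ)$ is a recollement of $\cN$.

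For $V\in\cV$, semiadditivity of $\cM$ and of $\cN$ gives
\[
Wj_!\pi_\sharp V\simeq Wj_*\pi_*V\simeq j_*\pi_*V\simeq j_!\pi_\sharp V .
\]
So the colimit-preserving functor $i^*Wj_!$ kills induced objects, and therefore vanishes. The cofiber sequence $j_!j^*\to\id\to i_*i^*$ now shows that $W$ commutes with $i^*$. Thus $W$ is a strict morphism of recollements that is the identity on both parts, hence an equivalence.
\end{proof}

From now on we identify $\Sptr(X)$ with $\cM$. This supplies its symmetric monoidal structure and its functoriality in $X$.

\begin{definition}\label{def:general}
For an arbitrary scheme $X$, put $X'=X[\frac12]$ and
\[
\Sptr(X)=\Sp(\widehat X_\et)\times_{\Sp(\widehat{X'}_\et)}\Sptr(X').
\]
\end{definition}

Since $X'_r=X_r$, the same fiber product with $\Sp(\widehat{X'}_b)$ in place of $\Sptr(X')$ is $\Sp(\widehat X_b)$. So an object of $\Sptr(X)$ is a $b$-hypersheaf on $X$ with a transfer over $X'$.

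\subsection{Comparison with the Tate model}

\begin{construction}\label{con:T}
The functor $\nu^*:\cU\to\Fun(BC_2,\cZ)$ is symmetric monoidal, and it sends $S^\sigma$ to the sign representation sphere. The equivalences $G(U)\simeq G(U[i])^{hC_2}$ induce lax symmetric monoidal transformations
\[
\Theta G\longrightarrow(\nu^*G)^{hC_2}\longrightarrow(\nu^*G)^{tC_2}=\ThT G .
\]
On right-lax limits they give a colimit-preserving symmetric monoidal functor $\cA\to\SpT(X)$; see \cite[\S2.4]{ES}. As $\ThT$ inverts the maps $a\otimes G$, tensoring with $S^\sigma$ is an autoequivalence of $\SpT(X)$. We obtain a symmetric monoidal morphism of recollements
\[
T_X:\Sptr(X)\longrightarrow\SpT(X)
\]
which is the identity on both parts. On gluing functors it gives the extension $\theta:\Phi\to\ThT$ of $\Theta\to\ThT$. In terms of \eqref{eq:tateformula}, $\theta_G$ is the colimit of the maps $\Theta(S^{n\sigma}\otimes G)\to(S^{n\sigma}\otimes\nu^*G)^{hC_2}$. The functor $T_X$ is an equivalence if and only if $\theta$ is, and likewise after $p$-completion.
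\end{construction}

\begin{definition}
The {\bf defect} of $G\in\cU$ is $D(G)=\lim_n j_!(S^{-n\sigma}\otimes G)\in\cA$. Here $j_!:\cU\to\cA$ is extension by zero, and the transition maps are induced by $a$.
\end{definition}

The functor $D$ is exact. By Lemma~\ref{lem:euler}(1), it vanishes on objects on which $2$ acts invertibly.

\begin{lemma}\label{lem:defect}
The maps $\theta_G$ and $\Theta G\to(\nu^*G)^{hC_2}$ have the same fiber $Q(G)$, and $i_*Q(G)\simeq\Sigma D(G)$.
\end{lemma}

\begin{proof}
Let $Q(G)$ be the fiber of the second map. If $G$ is induced, then the presheaf $U\mapsto G(U[i])$ is a coinduced $C_2$-object, and so $Q(G)\simeq0$. The fiber of $a\otimes G$ is always induced. Hence $Q$ inverts these maps, and
\[
\colim_nQ(S^{n\sigma}\otimes G)\simeq Q(G)\simeq\lim_nQ(S^{-n\sigma}\otimes G).
\]
The left side is $\fib(\theta_G)$. Now $\one[a^{-1}]$ vanishes in $\cU$ and in $\Fun(BC_2,\cZ)$, so the towers $S^{-n\sigma}\otimes G$ and $S^{-n\sigma}\otimes\nu^*G$ have limit zero. By the second vanishing, the right side is $\lim_n\Theta(S^{-n\sigma}\otimes G)$. By the first vanishing and the cofiber sequence $j_!\to j_*\to i_*\Theta$, its image under $i_*$ is $\Sigma D(G)$.
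\end{proof}

\section{The Tate construction as a $\rho$-localization}\label{sec:tate}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:tate}
Let $E\in\SH(X)$ be \'etale local, and form $E[a^{-1}]$ in $\SH(X)$. Then $E\to E[a^{-1}]$ is the $\rho$-localization of $E$. In particular,
\[
E[\rho^{-1}](Y)\simeq E(Y[i])^{tC_2}
\]
naturally in $Y\in\Sm_X$.
\end{theorem}

The proof rests on Scheiderer's bound for the cohomological dimension of the $b$-topos.

\begin{lemma}\label{lem:cd}
Suppose that $\cd_2(U[i]_\et)\leq m$ for all $U\in\Et_X$. Then every $F\in\cA$ with $2$-primary torsion homotopy sheaves is the limit of its Postnikov tower. Filtered colimits of such objects are computed sectionwise.
\end{lemma}

\begin{proof}
By \cite[Corollary 7.18]{Sch} we have $\cd_2(U_b)\leq m+1$ for all $U\in\Et_X$. The first claim follows from \cite[Proposition 2.10]{CM}. Consequently $\pi_sF(U)$ depends only on $\tau_{\leq s+m+1}F$. Since $U$ is coherent, sections over $U$ commute with filtered colimits of uniformly truncated objects; see \cite[Lemmas 2.6 and 2.7]{Bac21a}. This gives the second claim.
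\end{proof}

\begin{proposition}\label{prop:nilp}
For every $n\geq1$ there is an $m$, independent of $X$, such that $a^m\otimes C$ is null in $\SH_\et(X)$, where $C$ is the cofiber of $\rho^n$. In particular, $a^m:\one\to S^{m\sigma}$ factors through $\rho^n:\one\to\Gm^{\otimes n}$ in $\SH_\et(X)$.
\end{proposition}

\begin{proof}
By base change we may take $X=\Spec\ZZ[\frac12]$. All tensor products and colimits below are formed in $\SH(X)$. Put $R=C^\vee\otimes C\otimes L_\et\one$. Then $[\one,S^{m\sigma}\otimes R]$ is the group of maps $C\to S^{m\sigma}\otimes C$ in $\SH_\et(X)$. As $\one\in\SH(X)$ is compact, it suffices to prove that $R[a^{-1}]\simeq0$. Consider the cofiber sequence
\[
R\longrightarrow R[\tfrac12]\longrightarrow R'=\colim_kR/2^k .
\]

Every $Y\in\Sm_X$ satisfies the hypothesis of Lemma~\ref{lem:cd}, by \cite[Corollary 2.13 and Example 2.14]{Bac21a}. Applying that lemma twice, we find that $R'$ and $R'[a^{-1}]$ are $b$-local. The object $R'[a^{-1}]$ is killed by $L_\et$, by Lemma~\ref{lem:euler}(1). It is killed by $L_\ret$, because $L_\ret C\simeq0$. Hence $R'[a^{-1}]\simeq0$.

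Since $R$ and $R'$ are $b$-local, so is $R[\frac12]$. Every $Z\in\SH_\ret(X)$ is $\rho$-periodic, so $Z\otimes C\simeq0$. As $R[\frac12]$ has $C^\vee$ as a tensor factor, it follows that $\map(Z,R[\frac12])\simeq0$. Thus $i^!R[\frac12]\simeq0$, which means that $R[\frac12]$ is \'etale local. By Lemma~\ref{lem:euler}(1), $a\otimes R[\frac12]$ is null. Therefore $R[\frac12][a^{-1}]\simeq0$, and so $R[a^{-1}]\simeq0$.

For the last assertion, the composite of $\Sigma^{-1}C\to\one$ with $a^m$ factors through $a^m\otimes\Sigma^{-1}C$, so it is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
The map $E\to E[a^{-1}]$ becomes an equivalence after inverting $\rho$, by Lemma~\ref{lem:euler}(2). Let $C$ be the cofiber of $\rho$. Then $C\otimes E[a^{-1}]$ is the colimit of the \'etale local objects $S^{n\sigma}\otimes C\otimes E$. By Proposition~\ref{prop:nilp}, any $m$ consecutive transition maps compose to zero. So the colimit vanishes, and $E[a^{-1}]$ is $\rho$-periodic. The formula follows from Lemma~\ref{lem:euler}(4).
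\end{proof}

By Theorem~\ref{thm:bachmann}(1) with $p=2$, for every $G\in\cU$,
\begin{equation}\label{eq:unit}
\text{$2$ acts invertibly on the cofiber of the unit }\ \eta_G:G\to\gamma_{\et*}\gamma_\et^*G.
\end{equation}

\begin{corollary}\label{cor:descent}
For every $G\in\cU$, the presheaf $U\mapsto G(U[i])^{tC_2}$ is a real \'etale sheaf. If $X$ has finite dimension, this sheaf is $\Phi G$.
\end{corollary}

\begin{proof}
By \eqref{eq:unit} we may assume that $G=\gamma_{\et*}E$. Then Theorems~\ref{thm:tate} and~\ref{thm:bachmann}(2) give the first claim. The second follows from Proposition~\ref{prop:M}, since $\widetilde X_\ret$ is hypercomplete.
\end{proof}

\section{Rigidity for the transfer model}\label{sec:rigidity}

In this section $X$ is an arbitrary scheme. We first need the hypercomplete form of real \'etale rigidity. The argument is the one that concludes the proof of \cite[Theorem 3.1]{Bac21b}.

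\begin{lemma}\label{lem:ret}
The functor $\gamma_\ret^*:\cZ\to\SH_\ret(X)$ is an equivalence. If $E\in\SH(X)$ is $\rho$-periodic, then $\gamma_{\ret*}L_\ret E$ is the hypercompletion of $E|_{\Et_X}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bachmann}(2), $\gamma_{\ret*}$ is fully faithful. It remains to see that $\gamma_\ret^*$ is conservative. It commutes with pullback to real closed fields, over which it is an equivalence \cite[Theorem 35]{Bac18}, and these pullbacks are jointly conservative on $\cZ$. So the equivalence of Theorem~\ref{thm:bachmann}(2) matches $\SH_\ret(X)$ with the hypercomplete sheaves. This also proves the second claim.
\end{proof}

We now construct the comparison functor. If $\frac12\in\cO_X$, then $S^\sigma$ is invertible in $\SH_b(X)$. So $\gamma_b^*$ extends uniquely to a colimit-preserving symmetric monoidal functor
\[
C_X:\Sptr(X)\longrightarrow\SH_b(X).
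\]
By Lemma~\ref{lem:euler}(3) this is a morphism of recollements, inducing $\gamma_\et^*$ and $\gamma_\ret^*$ on the two parts. In general, restriction to $X'=X[\frac12]$ is a strict morphism of recollements $\SH_b(X)\to\SH_b(X')$. It is an equivalence on closed parts, since $X'_r=X_r$. Hence
\begin{equation}\label{eq:half}
\SH_b(X)\simeq\SH_\et(X)\times_{\SH_\et(X')}\SH_b(X'),
\end{equation}
and we define $C_X$ as the fiber product of $\gamma_\et^*$ and $C_{X'}$. All of this is natural in $X$.

\begin{theorem}\label{thm:square}
For every scheme $X$, the functors $j^*$ and $C_X$ induce a symmetric monoidal equivalence
\[
\Sptr(X)\xrightarrow{\ \simeq\ }\Sp(\widehat X_\et)\times_{\SH_\et(X)}\SH_b(X).
\]
\end{theorem}

\begin{proof}
By Definition~\ref{def:general} and \eqref{eq:half}, we may assume that $\frac12\in\cO_X$. By Lemma~\ref{lem:ret} and \S\ref{sec:conv}(\ref{conv:recoll}), it suffices to prove that $C_X$ is strict. Let $G\in\cU$ and $E=\gamma_\et^*G$. We must show that the exchange map $\chi:C_Xj_*G\to j_*E$ is an equivalence. This is clear after applying $j^*$, so it remains to consider $i^*\chi$.

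For $K\in\cA$, the unit of the adjunction for $C_X$, followed by $\chi$, gives a map in $\cA$
\[
\beta_K:\omega(K\otimes j_*G)\longrightarrow\gamma_{b*}(K\otimes C_Xj_*G)\longrightarrow\gamma_{b*}(K\otimes j_*E),
\]
natural in $K$. For $K=e$ all three objects lie in the closed part, on which $C_X$ is an equivalence. So the first map is then invertible, and $i^*\chi$ is an equivalence if and only if $\beta_e$ is. Consider the commutative square in $\cA$
\[
\begin{tikzcd}[column sep=large]
\colim_n\omega(S^{n\sigma}\otimes j_*G)\ar{r}\ar{d}[swap]{\colim\beta_{S^{n\sigma}}} & \omega(e\otimes j_*G)\ar{d}{\beta_e}\\
\colim_n\gamma_{b*}(S^{n\sigma}\otimes j_*E)\ar{r} & \gamma_{b*}(e\otimes j_*E).
\end{tikzcd}
\]
We show that its other three sides are equivalences.

The top map is an equivalence because $\omega$ preserves colimits (Proposition~\ref{prop:M}).

By the definition of $\chi$, the map $\beta_\one$ is $j_*\eta_G$. Since $S^\sigma$ is invertible in the source and target of $C_X$, it follows that $\beta_{S^{n\sigma}}$ is $j_*(S^{n\sigma}\otimes\eta_G)$. By \eqref{eq:unit} and Lemma~\ref{lem:euler}(1), the transition maps between the cofibers of these maps are null. So the left map is an equivalence.

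Both terms in the bottom row are killed by $j^*$. For the left term this holds because $\one[a^{-1}]\simeq0$ in $\cU$. Applying $i^*$ to the bottom map gives the real \'etale hypersheafification of
\[
E[a^{-1}]|_{\Et_X}\longrightarrow(L_\ret E)|_{\Et_X},
\]
where $E[a^{-1}]$ is formed in $\SH(X)$. By Theorem~\ref{thm:tate} and Lemma~\ref{lem:ret}, the displayed map is a hypercompletion. So the bottom map is an equivalence.
\end{proof}

\begin{corollary}\label{cor:rigidity}
For every scheme $X$ and every prime $p$, the functors
\[
\SH_b(X)\longrightarrow\SH_b(X[\tfrac1p])\longleftarrow\Sptr(X[\tfrac1p])
\]
are equivalences after $p$-completion. The functor $C_X$ is an equivalence after $p$-completion if and only if $p$ is invertible on $X$.
\end{corollary}

\begin{proof}
The $p$-completion of a presentable stable $\infty$-category is naturally equivalent to the kernel of $E\mapsto E[\frac1p]$. Hence $p$-completion preserves the fiber product in Theorem~\ref{thm:square}. If $p$ is invertible on $X$, Theorem~\ref{thm:bachmann}(1) then shows that $C_X$ is an equivalence after $p$-completion.

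Let $K$ be the cofiber of $\Sigma^\infty_+X[\frac1p]\to\one$. We claim that $K/p\simeq0$ in $\SH_b(X)$. By base change we may take $X=\Spec\ZZ$. Clearly $i^*K\simeq0$. By the localization theorem for $\SH_\et$ \cite[Theorem 5.1]{Bac21a}, $j^*K$ is the pushforward of $\one\in\SH_\et(\FF_p)$. The claim now follows from Theorem~\ref{thm:bachmann}(3).

Restriction from $X$ to $X[\frac1p]$ is a localization, and its kernel consists of the objects $E$ with $E\simeq K\otimes E$. By the claim, it is an equivalence after $p$-completion. Finally, suppose that $p$ is not invertible on $X$. Then the object $K/p$ of $\Sptr(X)$ has a nonzero \'etale stalk at each point of characteristic $p$. It is $p$-complete, and $C_X$ kills it.
\end{proof}

\begin{remark}
Composing with $L_b$ gives a colimit-preserving symmetric monoidal realization functor $\SH(X)\to\Sptr(X[\frac1p])^\wedge_p$ for all $X$ and $p$. This removes the hypotheses of \cite[Theorem 6.4]{ES}.
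\end{remark}

\section{The Tate model and sums of squares}\label{sec:criterion}

We assume again that $\frac12\in\cO_X$. This section is devoted to the following result.

\begin{theorem}\label{thm:criterion}
Consider the following conditions on $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_X:\Sptr(X)\to\SpT(X)$ is an equivalence.
\item There is an equivalence of recollements $\SpT(X)^\wedge_2\simeq\SH_b(X)^\wedge_2$ that induces $\gamma_\et^*$ and $\gamma_\ret^*$ on the two parts.
\item $\sup_{x\in X}\py(k(x))<\infty$ and $\sup_{x\in X}\st(k(x))<\infty$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If $X$ has finite dimension, then \textup{(c)} implies \textup{(a)}. If $X$ is noetherian of finite dimension, then the three conditions are equivalent.
\end{theorem}

The first implication is immediate from Corollary~\ref{cor:rigidity}. By Lemma~\ref{lem:defect}, condition (a) says that the defect $D$ vanishes. Before proving the other two implications, we treat the cases that occur in Theorem~\ref{thm:ES}.

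\subsection{Odd primes and the \'etale finite case}

\begin{proposition}\label{prop:finite}
The functor $T_X$ is an equivalence after completion at any odd prime. If $X$ is locally $2$-\'etale finite, then $T_X$ is an equivalence.
\end{proposition}

\begin{proof}
For odd $p$ we have $D(G)/p\simeq D(G/p)\simeq0$, since $2$ acts invertibly on $G/p$.

Now let $Y\to X$ be an \'etale cover by a $2$-\'etale finite scheme. If $R$ is a strict or strict real henselization of $X$, then $R[i]$ is a finite product of strictly henselian rings. So $\Spec R[i]\to X$ lifts to $Y$. Spreading out, we find a $b$-cover $V\to X$ such that $V[i]$ is \'etale over $Y$. The defect commutes with restriction to $V$, so we may assume that $X$ satisfies the hypothesis of Lemma~\ref{lem:cd}.

Since $D(G[\frac12])\simeq0$, we may also assume that $G$ has $2$-primary torsion homotopy sheaves. The functors $j_!$ and $\Sigma S^{-\sigma}\otimes-$ are $t$-exact. Hence $j_!(S^{-n\sigma}\otimes\tau_{\leq k}G)$ is $(k-n)$-truncated, and so $D(\tau_{\leq k}G)\simeq0$. By Lemma~\ref{lem:cd},
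\[
j_!(S^{-n\sigma}\otimes G)\simeq\lim_k j_!(S^{-n\sigma}\otimes\tau_{\leq k}G).
\]
Exchanging the two limits gives $D(G)\simeq\lim_kD(\tau_{\leq k}G)\simeq0$.
\end{proof}

Together with Corollary~\ref{cor:rigidity}, this proves Theorem~\ref{thm:ES} for both models.

\subsection{Sufficiency: transfers and signatures}

We use a quantitative form of the transfer argument by which Bachmann proved real \'etale descent for $\rho$-periodic homotopy modules \cite[\S7]{Bac18}, building on work of Jacobson \cite{Jac}. We begin by recalling some facts about a field $k$ of characteristic not $2$.
\begin{enumerate}[label=(Q\arabic*)]
\item The kernel of the total signature $W(k)\to C(k_r,\ZZ)$ is the torsion subgroup. If $\py(k)\leq2^n$, this subgroup is killed by $2^{n+1}$ \cite[\S VIII.3 and \S XI.5]{Lam}.
\item If $L/k$ is finite, then $\st(L)\leq\st(k)+1$ \cite[(4.8)]{Bro}.
\item Embed $k_r$ in $\mathrm{Hom}(k^\times,\FF_2)$ by taking signs. If $\st(k)>n\geq1$, then $k_r$ contains an affine subspace of dimension $n+1$, called a {\bf fan} \cite[\S3.4]{Mar}.
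\item For $k$ of characteristic zero, $\bigoplus_m[\one,\Gm^{\otimes m}]_{\SH(k)}$ is the Milnor--Witt ring $\KMW_*(k)$ \cite{Mor12}. The element $\rho=[-1]$ is central, and $\rho h=0$ for $h=2+\eta\rho$. The quotient $\KMW_*(k)/h$ is the ring $\bigoplus_mI^m(k)$ of powers of the fundamental ideal, and $\rho$ maps to $\pm2\in I(k)$ \cite{Mor04}.
\end{enumerate}
In characteristic zero, let $\sgn:\KMW_*(k)\to C(k_r,\ZZ)$ be the ring homomorphism that sends $[u]$ to the indicator function of $\{u<0\}$ and $\eta$ to $-2$. Then $\sgn(\rho)=1$. In degree $m\geq0$, $\sgn$ is $\pm2^{-m}$ times the signature on $I^m(k)$. If $k$ is real closed, the kernel of $\sgn$ in each degree lies in $(h)$, so it is killed by $\rho$. If $k$ is algebraically closed, then $\rho\in(h)$, so $\rho^2=0$.

\begin{definition}
A field $k$ of characteristic zero is {\bf $N$-bounded} if
\begin{enumerate}[label=(\roman*)]
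\item $\rho^N$ kills the kernel of $\sgn:\KMW_m(k)\to C(k_r,\ZZ)$ for all $m\geq0$, and
\item $\sgn:\KMW_N(L)\to C(L_r,\ZZ)$ is surjective for every finite extension $L/k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bounded}
If $k$ has characteristic zero, $\py(k)\leq2^n$ and $\st(k)\leq n$, then $k$ is $(n+2)$-bounded.
\end{lemma}

\begin{proof}
If $z\in\KMW_m(k)$ and $\sgn(z)=0$, then $\rho^{n+1}z\in(h)$ by (Q1) and (Q4). Hence $\rho^{n+2}z=0$. By (Q2), every clopen subset of $L_r$ is a finite disjoint union of sets $\{u_1>0,\dots,u_{n+2}>0\}$. The indicator function of such a set is $\sgn([-u_1]\cdots[-u_{n+2}])$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $k$ be $N$-bounded.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $E\in\SH(k)$, let $M$ be the presheaf $L\mapsto\bigoplus_{s,m}\pi_s(\Gm^{\otimes m}\otimes E)(L)$ on $\Et_k$, and let $M^+$ be its real \'etale sheafification. Then $\rho^{2N+2}$ kills the kernel and the cokernel of $M(k)\to M^+(k)$.
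\item Every finite extension of $k$ is $(2N+4)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finite \'etale $k$-algebra $L$ there is a transfer $\tr:M(L)\to M(k)$. It satisfies base change and the projection formulas over $\KMW_*$ \cite[\S4]{Bac18}. Let $x\in k_r$ have real closure $k^x$, so that the stalk of $M$ at $x$ is $M(k^x)$. The algebra $L\otimes_kk^x$ has one factor $k^x$ for each $y\in L_r$ above $x$, and its other factors are algebraically closed. By the remarks following (Q4), for $\delta\in\KMW_N(L)$ and $v\in M(L)$ we obtain
\begin{equation}\label{eq:trace}
\rho^2\tr(\delta v)_x=\rho^{N+2}\sum_{y\mapsto x}\sgn(\delta)(y)\,v_y .
\end{equation}
Suppose that $L$ is a real \'etale cover of $k$. Then $L_r\to k_r$ is a surjective local homeomorphism of profinite sets, so it has a section with clopen image. By (ii), we may choose $\delta_L\in\KMW_N(L)$ such that $\sgn(\delta_L)$ is the indicator function of this image.

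Let $w\in M^+(k)$. There are a real \'etale cover $L$ and an element $v\in M(L)$ that lifts $w|_L$. By \eqref{eq:trace}, $\rho^2\tr(\delta_Lv)\in M(k)$ lifts $\rho^{N+2}w$. This bounds the cokernel.

Let $v\in M(k)$ map to zero in $M^+(k)$. Then $v|_L=0$ for some real \'etale cover $L$, and so $\tr(\delta_L)v=\tr(\delta_L\,v|_L)=0$. Applying \eqref{eq:trace} to the unit element for $E=\one$ shows that $\sgn(\tr(\delta_L)-\rho^N)=0$. By (i), $\rho^N\tr(\delta_L)=\rho^{2N}$. Hence $\rho^{2N}v=0$.

(2) Let $k'/k$ be finite. Condition (ii) passes to $k'$, and it persists when $N$ is increased. Let $z\in\KMW_m(k')$ satisfy $\sgn(z)=0$. Then $\rho^2z$ vanishes over each factor of $k'\otimes_kk^x$, for every $x\in k_r$. Applying (1) to the pushforward of $\one\in\SH(k')$ gives $\rho^{2N+4}z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, \textup{(c)} implies \textup{(a)}]
Let $d=\dim X$. By Lemmas~\ref{lem:bounded} and~\ref{lem:field}(2), there is an $N$ such that all characteristic zero residue fields of all \'etale $X$-schemes are $N$-bounded. For $E\in\SH_\et(X)$, put $F=\Theta\gamma_{\et*}E$ and
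\[
P(E)=j_!\gamma_{\et*}E\simeq\fib(E|_{\Et_X}\to F).
\]
We regard $P(E)$ as a Nisnevich sheaf. We claim that there is an $n$, independent of $E$, such that $\rho^n:P(E)\to P(\Gm^{\otimes n}\otimes E)$ is zero on Nisnevich homotopy sheaves.

Let $R$ be the henselization of an \'etale $X$-scheme at a point, with residue field $k$ and structure map $g:\Spec R\to X$. By continuity of $\SH$, the stalk $E(R)$ is the spectrum of global sections of $g^*E\in\SH(R)$. By \S\ref{sec:conv}(\ref{conv:real}), $F(R)$ is the spectrum of sections of the pullback of $F$ to $R_r$. The same holds for finite \'etale $R$-algebras.

Suppose first that $k$ has positive characteristic. By Hensel's lemma, $R$ is an algebra over $B=\ZZ[\frac12][s,t]/(s^2+t^2+1)$. Since $B_r$ is empty, $F(R)\simeq0$. Moreover, $\rho$ is nilpotent over $B$, by Theorem~\ref{thm:bachmann}(2) and compactness of the unit. So a fixed power of $\rho$ is zero on $\pi_*P(E)(R)$.

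Suppose next that $k$ has characteristic zero. The henselian ring $R$ then contains a coefficient field $k\subset R$. Let $E'\in\SH(k)$ be the pushforward of $g^*E$, so that $E'(L)=E(R\otimes_kL)$. The presheaf $L\mapsto F(R\otimes_kL)$ on $\Et_k$ is a real \'etale sheaf, being a direct image along $R_r\to k_r$. The map
\[
E'(L)\longrightarrow F(R\otimes_kL)
\]
is an equivalence on the stalk at each $x\in k_r$, because $R\otimes_kk^x$ is a strict real henselization of $X$. As $k_r$ is profinite, the map $\pi_*E(R)\to\pi_*F(R)$ and its $\Gm$-twists are therefore the map $M(k)\to M^+(k)$ of Lemma~\ref{lem:field} for $E'$. By the long exact sequence, $\rho^{4N+4}$ is zero on $\pi_*P(E)(R)$. This proves the claim.

For $U\in\Et_X$, the Nisnevich descent spectral sequence filters $\pi_*P(E)(U)$ with at most $d+1$ graded pieces. By the claim, $\rho^n$ raises the filtration. So $\rho^{n(d+1)}$ is zero on $\pi_*P(E)(U)$. By Proposition~\ref{prop:nilp}, there is an $m$ such that $a^m$ is zero on $\pi_*P(E)(U)$ for all $E$ and $U$. Since $S^\sigma$ is invertible in $\cU$, tensoring with it commutes with $\gamma_{\et*}$. Thus $D(\gamma_{\et*}E)(U)$ is the limit of the tower $P(S^{-l\sigma}\otimes E)(U)$, $l\geq0$, whose homotopy groups are pro-zero. Hence $D(\gamma_{\et*}E)\simeq0$. Finally, \eqref{eq:unit} gives $D(G)\simeq D(\gamma_{\et*}\gamma_\et^*G)\simeq0$ for all $G\in\cU$.
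\end{proof}

\subsection{Necessity: a uniform boundedness principle}

Condition (b) refers to an unspecified equivalence. We first show that it nevertheless constrains the canonical map $\theta$.

\begin{lemma}\label{lem:yoneda}
If $X$ has finite dimension and satisfies \textup{(b)}, then $D(G)(X)/2\simeq0$ for all $G\in\cU$.
\end{lemma}

\begin{proof}
Put $A(G)=(\Phi G)(X)$ and $B(G)=(\ThT G)(X)^\wedge_2$. By (b) and Corollary~\ref{cor:rigidity}, the $2$-completions of the gluing functors $\Phi$ and $\ThT$ are equivalent. So there is a transformation $\psi:A\to B$ that is an equivalence modulo $2$. By Corollary~\ref{cor:descent} and Lemma~\ref{lem:euler}(4),
\[
A(G)\simeq\colim_n\map(S^{-n\sigma},G).
\]
The functor $B$ is exact and inverts the maps $a\otimes G$. By the Yoneda lemma, a transformation $A\to B$ is therefore determined up to homotopy by the image of $1\in\pi_0A(\one)$ in $\pi_0B(\one)$. Since $B$ is lax symmetric monoidal, the ring $\pi_0B(\one)$ acts on $B$, and we get $\psi\simeq u\cdot\theta$ with $u=\psi(1)$. The completion of $\psi_\one$ is surjective on $\pi_0$, so $u$ is a unit. Thus $\theta:A\to B$ is an equivalence modulo $2$. Now apply Lemma~\ref{lem:defect}.
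\end{proof}

We now restrict to complexes $G$ of \'etale sheaves of $\FF_2$-modules. For these, $S^\sigma\otimes G\simeq\Sigma G$, and $a$ is cup product with the class $(-1)\in H^1_\et(X,\FF_2)$ of the cover $X[i]$. Write
\[
H^q_c(X,G)=H^q_b(X,j_!G).
\]
These groups form a graded $\FF_2[a]$-module. The next lemma is in the spirit of Bhatt's theorem that complete torsion modules have bounded torsion \cite{Bha}.

\begin{lemma}\label{lem:uniform}
If $X$ has finite dimension and satisfies \textup{(b)}, then there is an $N$ such that $a^N$ kills $H^*_c(X,G)$ for every complex $G$ of \'etale sheaves of $\FF_2$-modules.
\end{lemma}

\begin{proof}
By \S\ref{sec:conv}(\ref{conv:real}), the spectrum $\colim_n(j_!(S^{n\sigma}\otimes G))(X)$ is the fiber of $G(X[i])^{tC_2}\to(\Phi G)(X)$. It vanishes by Corollary~\ref{cor:descent}. So every element of $H^*_c(X,G)$ is killed by a power of $a$. On the other hand, $D(G)(X)$ is an $\FF_2$-module, so it vanishes by Lemma~\ref{lem:yoneda}. By the Milnor sequence, both $\lim$ and $\lim^1$ vanish for the tower
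\[
\cdots\xrightarrow{a}H^{-2}_c(X,G)\xrightarrow{a}H^{-1}_c(X,G)\xrightarrow{a}H^0_c(X,G).
\]

Suppose that no $N$ works. After shifting, we find for each $m\geq0$ a complex $G_m$ and a class $x_m\in H^{-m}_c(X,G_m)$ with $a^{2m}x_m\neq0$. Let $G=\bigoplus_mG_m$. Since $\lim^1$ vanishes, there are classes $y_n\in H^{-n}_c(X,G)$ with
\[
y_n-ay_{n+1}=x_n\qquad(n\geq0).
\]
Project these equations to the summand $G_m$. The images of the $y_n$ with $n>m$ form a compatible sequence, so they are zero. It follows that the image of $y_0$ is $a^mx_m$. But $a^ry_0=0$ for some $r$. Taking $m=r$ gives $a^{2r}x_r=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, \textup{(b)} implies \textup{(c)}]
Let $X$ be noetherian of dimension $d$, let $N$ be as in Lemma~\ref{lem:uniform}, and put $n=N+3d+2$. Let $f:\Spec k\to X$ be the inclusion of a point. We will prove that $\py(k)\leq2^n$ and $\st(k)\leq n$.

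We first show that $a^n$ kills $H^*_c(k,\FF_2)$. Let $K=Rf_*j_!\FF_2$, a complex of $b$-sheaves on $X$, and let $G=j^*K=Rf_{\et*}\FF_2$. The triangle $j_!G\to K\to i_*i^*K$ gives exact sequences
\begin{equation}\label{eq:les}
H^q_c(X,G)\longrightarrow H^q_c(k,\FF_2)\longrightarrow H^q(X_r,i^*K),
\end{equation}
in which the first map is $a$-linear.

Let $z\in X_r$ have strict real henselization $R$, and let $\Spec A=\Spec R\times_X\Spec k$. By continuity of $b$-cohomology \cite[\S3]{Sch}, the stalk of $i^*K$ at $z$ has cohomology groups $H^*_c(A,\FF_2)$. The ring $R[i]$ is a strict henselization of $X$, so it is noetherian of dimension at most $d$. Its fiber ring $A[i]$ is a finite product of residue fields of $R[i]$. By Gabber's theorem \cite[Theorem 1.1]{Ill}, an open subset of a strictly local noetherian $\ZZ[\frac12]$-scheme of dimension $d'>0$ has \'etale $2$-cohomological dimension at most $2d'-1$. Applying this to the closures of points and passing to the limit gives $\cd_2(A[i]_\et)\leq2d$. Hence $\cd_2(A_b)\leq2d+1$ by \cite[Corollary 7.18]{Sch}.

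So $i^*K$ is concentrated in cohomological degrees $[0,2d+1]$, and the last term of \eqref{eq:les} vanishes for $q\geq3d+2$. In those degrees $H^q_c(k,\FF_2)$ is therefore killed by $a^N$. It vanishes in negative degrees, so $a^n$ kills it in all degrees.

Next, the triangle $j_!\to j_*\to i_*\Theta$ over $k$ gives, for $q\geq0$, Scheiderer's exact sequence
\[
H^q_c(k,\FF_2)\longrightarrow H^q_\et(k,\FF_2)\xrightarrow{\ s_q\ }C(k_r,\FF_2)\longrightarrow H^{q+1}_c(k,\FF_2).
\]
Here $s_q$ sends a symbol $(u_1)\cdots(u_q)$ to the indicator function of $\{u_1<0,\dots,u_q<0\}$, and $a$ acts as the identity on $C(k_r,\FF_2)$. We conclude that $a^n$ kills the kernel of $s_1$, and that $s_n$ is surjective. Recall also that $H^*_\et(k,\FF_2)\cong K^M_*(k)/2$ by Voevodsky's theorem \cite{Voe}.

Let $u\in k^\times$ be a sum of squares. Then $(u)\in\ker s_1$, so the symbol $(-1)^n(u)$ vanishes. Thus the Pfister form $2^n\langle1,-u\rangle$ lies in $I^{n+2}(k)$. It is hyperbolic by the Arason--Pfister theorem, and hence $u$ is a sum of $2^n$ squares \cite[Chapter X]{Lam}. This shows that $\py(k)\leq2^n$.

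Finally, suppose that $\st(k)>n$. By (Q3), $k_r$ contains a fan of dimension $n+1$. The indicator functions of the sets $\{u<0\}$ are affine-linear on this fan. As $H^n_\et(k,\FF_2)$ is generated by symbols, every function in the image of $s_n$ restricts to a polynomial of degree at most $n$ on it. The indicator function of a single point of the fan has degree $n+1$, and it extends to a continuous function on $k_r$. This contradicts the surjectivity of $s_n$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:bad}
Let $k=\RR(t_1,t_2,\dots)$. By Cassels' theorem, $1+t_1^2+\dots+t_n^2$ is not a sum of $n$ squares \cite[\S IX.2]{Lam}. So $\py(k)=\infty$, and $2$-adic rigidity over $k$ holds for the transfer model but fails for the Tate model. By Lemma~\ref{lem:defect}, the map $\Theta G\to(\nu^*G)^{hC_2}$ is not always an equivalence over $k$. Hence the hypercomplete form of \cite[Examples 2.41 and 2.44]{ES}, which identifies the $b$-topos with the genuine $C_2$-orbits of the \'etale topos of $X[i]$, does not hold for all $X$. The same conclusions hold over $\bigcup_n\RR((t_1))\cdots((t_n))$, which has Pythagoras number $1$ and infinite stability index.
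\end{example}

\begin{example}\label{ex:good}
Condition (c) can hold without \'etale finiteness, even for real fields. Fix an algebraic closure of $K=\QQ(t_1,t_2,\dots)$. Inside it, let $K_1$ be a real closure of $K$ for an archimedean ordering. Let $K_2$ be a henselization of $K(i)$ for a valuation $v$ that is trivial on $\QQ(i)$ and whose value group has the $v(t_n)$ as a basis. Put $k=K_1\cap K_2$.

Let $u\in k$ be positive in $K_1$. Choose $z\in K$ with $v(z^2)<v(u)$. After dividing $z$ by a large integer, we also have $z^2<u$ in $K_1$. Then $u-z^2=-z^2(1-u/z^2)$ is a square in $K_1$ and in $K_2$, and therefore in $k$. So $k$ has a unique ordering and $\py(k)\leq2$. By Theorem~\ref{thm:criterion}, rigidity over $k$ holds for both models at all primes.

On the other hand, let $L/k$ be finite. The value group of $LK_2$ is free abelian of infinite rank, so $LK_2$ has nonzero mod $2$ symbols of every length. Hence $\cd_2(L)=\infty$, and $\Spec k$ is not locally $2$-\'etale finite.
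\end{example}

\begin{warning}\label{warn:bc}
The gluing functors do not commute with arbitrary base change, contrary to \cite[Corollary 3.24 and Proposition 5.1]{ES}. Let $X=\Spec\RR[t]$. By Theorem~\ref{thm:square} and Proposition~\ref{prop:finite}, the functors $\Phi$ and $\ThT$ and the motivic gluing functor all agree on $\cU$. Let $z_n$ be the inclusion of the point $t=n$, and put
\[
G=\bigoplus_{n\geq1}\Sigma^nz_{n*}\FF_2 .
\]
The pullback of $G$ to the generic point is zero. For $U\in\Et_X$, let $U_n$ be its fiber over $t=n$. Since $U[i]$ has finite cohomological dimension, $G(U[i])$ is the sum of the spectra $\Sigma^n\FF_2^{U_n(\mathbb C)}$. By connectivity this sum is also their product, and the same holds after taking homotopy orbits. Corollary~\ref{cor:descent} gives
\[
\pi_0(\Phi G)(U)\cong\prod_{n\geq1}\FF_2^{\,U_n(\RR)}.
\]
Consider the ordering of $\RR(t)$ in which $t$ is larger than every real number. Each real \'etale neighborhood $U$ of this ordering has $U_n(\RR)\neq\emptyset$ for all large $n$. So the global section $(1,1,\dots)$ has a nonzero germ there, and the pullback of $\Phi G$ to the generic point is not zero.
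\end{warning}

\end{document}
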